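\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{DEF}[THM]{Definition}
\newcommand\F{\mathcal F}
\newcommand\cO{\mathcal O}

\title{Unfolding tree sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of Diestel's representation theorem for finite tree sets, both in its form for graph-theoretical trees and in its form for $S$-trees.

We label a tree of saturated chains by the last terms of these chains, and observe that any strictly increasing labelling is an embedding. No graph has to be proved connected or acyclic, and there is no induction on the tree set.
\end{abstract}

\section{Introduction}

The oriented edges of a tree form a poset with an order-reversing involution. Tree sets are an abstraction of this example, and the central theorem of Diestel's paper~\cite{TreeSets} says that in the finite case the abstraction loses nothing. It comes in two forms. Theorem~3.3 of~\cite{TreeSets} sets up a canonical correspondence between finite regular tree sets and finite trees. Theorem~6.9, with which that paper ends, extends this to nested separation systems and $S$-trees, the abstract counterparts of tree-decompositions.%
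\footnote{Numbers refer to the arXiv version of~\cite{TreeSets} dated 23 February 2017.}
Our aim is a simpler proof of both.

The main task is to build a tree from the poset. This problem is older than~\cite{TreeSets}, and has been solved in several ways:
\begin{itemize}\itemsep=0pt
\item One can take as nodes the classes of an equivalence relation, following Dunwoody~\cite{Dun79}; see also~\cite{CDHS}. One proves that the relation is transitive, that the resulting graph is connected and acyclic, and that it induces the given ordering.
\item One can take as nodes certain orientations of the tree set \cite{DD,TreeSets,Dun13,GK,Roller}; Dicks~\cite[Section~4]{Dicks} gives a streamlined account. One constructs these orientations and determines when two of them coincide. Connectedness, acyclicity and the ordering remain to be checked.
\item One can add the edges one at a time, as is usual in phylogenetics~\cite{SS}. At each step one has to locate the node where the new edge belongs, and to compare that edge with the old ones.
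\item For cross-free set systems~\cite{EG} one can pass to a laminar family, show that its Hasse diagram is a forest, and recover the sets from that forest.
\end{itemize}

We start instead from a graph that is a tree in any poset: the tree of all saturated chains with a given first term. For most posets this unfolding is far too large, since many chains end in the same element. To see that it has the right size and the right ordering for a tree set, we only have to compare the labels of adjacent edges. Lemma~\ref{embed}, whose proof is one application of the definition of `nested', does the rest.

The same lemma also proves the converse half of the theorem on $S$-trees, where it replaces Lemmas 6.3, 6.4 and~6.8 of~\cite{TreeSets}. Moreover, since we obtain the tree before we look at any orientation, we can read the orientations off the tree. The extension lemma and the theory of splitting stars that \cite{TreeSets} imports from~\cite{ASS} are not needed.

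The ingredients have precedents. That paths in the tree correspond to saturated chains is part of Dunwoody's construction, and the comparison of two covers in our proof of Lemma~\ref{unfold} is the first step in the proof of \cite[Lemma~3.1]{CDHS}. Lemma~\ref{embed} is a variant of a lemma of Gollin and Kneip~\cite[Section~2]{GK}, who assume that the map is bijective; its case distinction also occurs in \cite[Lemma~6.3]{TreeSets}. What we add is to make injectivity a conclusion of that lemma, and to use it on the unfolding to \emph{construct} the tree.

Section~\ref{sec:sep} contains the definitions and the embedding lemma. The two forms of the theorem are proved in Sections \ref{sec:trees} and~\ref{sec:Strees}. Section~\ref{sec:other} is a supplement on the two other basic representations in~\cite{TreeSets}, by order trees and by bipartitions. Our proofs use no result from the papers cited.

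\section{Separation systems and increasing maps}\label{sec:sep}

The notions below are those of~\cite{TreeSets}, but we write oriented separations without arrows.

A \emph{separation system} is a poset $S$ with an order-reversing involution $x\mapsto x^*$. Its \emph{separations} are the sets $\{x,x^*\}$, whose elements are their \emph{orientations}. An element $x$ is \emph{degenerate} if $x=x^*$, \emph{small} if $x\le x^*$, and \emph{trivial} if $x<y$ and $x<y^*$ for some $y\in S$. In the last case $x<y<x^*$.

We call $S$ \emph{regular} if it has no small elements, and \emph{essential} if it has no trivial or degenerate ones. Its \emph{essential core} arises by deleting all trivial and degenerate elements together with their inverses. It is \emph{nested} if for all $x,y\in S$
\begin{equation}\label{nested}
x\le y\quad\text{or}\quad y\le x\quad\text{or}\quad x\le y^*\quad\text{or}\quad y^*\le x.
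\end{equation}
A \emph{tree set} is a nested essential separation system. \emph{Isomorphisms} are order isomorphisms that commute with the involutions.

An \emph{orientation} $O$ of $S$ contains exactly one orientation of each separation. It is \emph{consistent} if no distinct $x,y\in O$ satisfy $x^*<y$. For regular~$S$ this just says that $O$ is closed downwards. We write $\cO(S)$ for the set of consistent orientations. If $S$ is finite and nested, its \emph{splitting sets} are the sets of maximal elements of its consistent orientations.

The \emph{regularization} $S'$ of an essential system $S$ is obtained by deleting all relations of the form $x<x^*$. The order remains transitive, since $x<y<x^*$ would make $x$ trivial, so $S'$ is a regular separation system. No relation between orientations of different separations has changed. Hence $S$ and $S'$ have the same consistent orientations, with the same maximal elements.

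\begin{DEF}
A map $\alpha$ between separation systems is \emph{increasing} if it commutes with the involutions and $x<y$ implies $\alpha(x)<\alpha(y)$.
\end{DEF}

\begin{LEM}\label{embed}
Every increasing map $\alpha$ from a nested separation system to a regular one is an isomorphism onto its image.
\end{LEM}

\begin{proof}
It suffices to show that $\alpha(x)\le\alpha(y)$ implies $x\le y$, since this also makes $\alpha$ injective. If $x\not\le y$, then $y<x$ or $y\le x^*$ or $y^*\le x$, by~\eqref{nested}. These give
\[
\alpha(y)<\alpha(x)\le\alpha(y),\qquad
\alpha(x)\le\alpha(y)\le\alpha(x)^*,\qquad
\alpha(y)^*\le\alpha(x)\le\alpha(y),
\]
respectively. The first is absurd, and the other two contradict regularity.
\end{proof}

\section{Graph-theoretical trees from tree sets}\label{sec:trees}

The \emph{edge tree set} $\tau(T)$ of a tree $T$ consists of its oriented edges $(u,v)$, with $(u,v)^*=(v,u)$. In its ordering, $e<f$ means that some directed path of length at least~$2$ begins with $e$ and ends with~$f$. This is a regular tree set. By transitivity, a map $\alpha$ on $\tau(T)$ that commutes with the involutions is increasing as soon as
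\begin{equation}\label{local}
\alpha(u,t)<\alpha(t,v)\quad\text{for all distinct neighbours $u,v$ of any node $t$.}
\end{equation}

Write $x\prec y$ if $y$ \emph{covers} $x$, that is, if $x<y$ and nothing lies strictly between them. A sequence $x_1\prec\dots\prec x_k$ with $k\ge1$ is a \emph{saturated chain}. Its \emph{extensions} are the sequences obtained by appending one cover of~$x_k$. The saturated chains with a given first term form a rooted tree, in which each chain is the parent of its extensions.

\begin{LEM}\label{unfold}
Every finite regular tree set $\tau$ is isomorphic to the edge tree set of a finite tree.
\end{LEM}

\begin{proof}
If $\tau=\emptyset$, take a single node. Otherwise pick any $m\in\tau$. Form the two trees of saturated chains starting at $m$ and at~$m^*$, join their roots by an edge, and regard each root as the parent of the other. Call this tree~$T$. For every node $t$, with parent $p$ and last term $x$ say, put
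\[
\alpha(p,t):=x\qquad\text{and}\qquad\alpha(t,p):=x^*.
\]
On the edge between the roots the two prescriptions agree. So we have a map $\alpha\colon\tau(T)\to\tau$ that commutes with the involutions.

This map is onto. Indeed, by~\eqref{nested} every separation has an orientation $x$ with $m\le x$ or $m^*\le x$. As $\tau$ is finite, a saturated chain leads from $m$ or $m^*$ to~$x$.

By Lemma~\ref{embed} it remains to check~\eqref{local}. Let $x$ be the last term of~$t$. If $u$ is the parent of~$t$, then $\alpha(u,t)=x\prec\alpha(t,v)$. The case that $v$ is the parent follows by applying~$^*$. Otherwise $u$ and $v$ extend $t$ by distinct covers $y$ and $z$ of~$x$, and we need that $y^*<z$. Distinct covers of $x$ are incomparable, and $z\le y^*$ would give $x<z\le y^*<x^*$, contrary to regularity. So \eqref{nested} leaves only $y^*<z$.
\end{proof}

To describe this tree canonically we use a standard fact about trees; compare \cite[Lemma~3.1]{TreeSets}. For a node $t$ of a tree $T$, let $O_t$ be the orientation of all the edges towards~$t$, and let $F_t\subseteq O_t$ consist of the oriented edges ending at~$t$.

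\begin{LEM}\label{sink}
For a finite tree $T$, the map $t\mapsto O_t$ is a bijection from $V(T)$ to $\cO(\tau(T))$, and $F_t$ is the set of maximal elements of~$O_t$.
\end{LEM}

\begin{proof}
By definition of the ordering, $O_t$ is the down-closure of the antichain~$F_t$. So it is consistent and has the maximal elements claimed. For $t\ne t'$, the orientations $O_t$ and $O_{t'}$ differ on the $t$--$t'$ path. Given any consistent orientation~$O$, follow its edges to a sink~$t$. Then $F_t\subseteq O$, hence $O_t\subseteq O$, and hence $O_t=O$.
\end{proof}

We can now prove the first form of the theorem, which comprises Lemma~3.2 and Theorem~3.3 of~\cite{TreeSets}.

\begin{THM}\label{trees}
Let $\tau$ be a finite tree set. Every $x\in\tau$ is maximal in exactly one $t_x\in\cO(\tau)$. Let $T(\tau)$ be the graph on $\cO(\tau)$ with one edge $t_{x^*}t_x$ for each separation $\{x,x^*\}$.
\begin{enumerate}[\rm(i)]\itemsep=0pt
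\item The graph $T(\tau)$ is a tree. If $\tau$ is regular, then $x\mapsto(t_{x^*},t_x)$ is an isomorphism from $\tau$ to its edge tree set.%
\footnote{In~\cite{TreeSets} the edge $(t_{x^*},t_x)$ is identified with $x$, so this map is called the identity.}
\item For every finite tree $T$, the map $t\mapsto O_t$ is a graph isomorphism from $T$ to $T(\tau(T))$.
\end{enumerate}
\end{THM}

\begin{proof}
Regularization changes neither the consistent orientations nor their maximal elements, so we may assume that $\tau$ is regular. By Lemma~\ref{unfold} we may then assume that $\tau=\tau(T)$ for a finite tree~$T$. By Lemma~\ref{sink}, an edge $(u,v)$ is maximal in $O_v$ and in no other consistent orientation. Thus $t_{(u,v)}=O_v$, and $T(\tau)$ is just $T$ with each node $v$ renamed as~$O_v$. All the assertions follow.
\end{proof}

Our construction also yields the extension to infinite trees \cite{Dun79,GK}. The proof that $\alpha$ is an isomorphism used finiteness only to join elements $x\le y$ by a saturated chain, and this is possible whenever $\tau$ has no chain of order type $\omega+1$. Indeed, an infinite chain between $x$ and $y$ would contain a strictly monotone infinite sequence. Either this sequence followed by~$y$, or the sequence of its inverses followed by~$x^*$, would have type $\omega+1$. So any maximal chain from $x$ to $y$ is finite, and hence saturated.

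\section{\boldmath $S$-trees from tree sets}\label{sec:Strees}

Let $S$ be a separation system. A \emph{star} in $S$ is a set of nondegenerate elements in which $x\le y^*$ for all distinct $x,y$. An \emph{$S$-tree} is a pair $(T,\alpha)$ of a tree and a map $\alpha\colon\tau(T)\to S$ that commutes with the involutions. It is \emph{essential} if
\begin{itemize}\itemsep=0pt
\item it is \emph{irredundant}: $\alpha$ is injective on every $F_t$;
\item it is \emph{tight}: no $\alpha(F_t)$ contains a nondegenerate element and its inverse;
\item no element of the image of $\alpha$ is trivial in $S$.
\end{itemize}
Given $\F\subseteq2^S$, an $S$-tree is \emph{over} $\F$ if all the sets $\alpha(F_t)$ lie in~$\F$. A finite nested separation system is \emph{over} $\F$ if all its splitting sets do.

The theorem allows $S$ to have trivial elements. Let us check that they do not matter; this is part of \cite[Lemma~4.4]{ASS}.

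\begin{LEM}\label{core}
A finite nested separation system $S$ over a set of stars has the same splitting sets as its essential core~$\tau$.
\end{LEM}

\begin{proof}
Suppose $d\in S$ is degenerate. By~\eqref{nested}, the set $\{x: x\le d\}$ meets every separation. For $x,y$ in this set we have $y\le d\le x^*$, so it is a consistent orientation. Thus $\{d\}$ is a splitting set but not a star, a contradiction.

Hence $S$ is the disjoint union of $\tau$, the set $R$ of trivial elements, and the set $R^*$ of their inverses. Note that $R$ is closed downwards. If $x<y$ and $x<y^*$, then every $O\in\cO(S)$ contains $y$ or~$y^*$, and therefore contains $x$ as a non-maximal element. So $O=R\cup P$ with $P\in\cO(\tau)$, and $O$ and $P$ have the same maximal elements.

Conversely, $R\cup P$ is consistent for every $P\in\cO(\tau)$. Otherwise it has elements $x,y$ with $x^*<y$, or equivalently $y^*<x$, of which one lies in~$R$, say~$y$. But then $x^*\in R$, so $x\notin R\cup P$.
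\end{proof}

Here is the second form of the theorem, Theorem~6.9 of~\cite{TreeSets}.

\begin{THM}\label{Strees}
Let $\F$ be a set of stars in a finite separation system~$S$.
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item If $S$ is nested and over $\F$, there is an essential $S$-tree $(T,\alpha)$ over $\F$ for which $\alpha$ is an isomorphism from $\tau(T)$ to the regularization of the essential core of~$S$. The sets $\alpha(F_t)$ are exactly the splitting sets of~$S$.
\item If $(T,\alpha)$ is an essential $S$-tree over $\F$, then the image of $\alpha$ is a tree set in~$S$. Its regularization is a tree set over~$\F$, onto which $\alpha$ maps $\tau(T)$ isomorphically.
\end{enumerate}
\end{THM}

\begin{proof}
(i) Let $\tau$ be the essential core of~$S$. Lemma~\ref{unfold} provides an isomorphism $\alpha$ from some $\tau(T)$ to the regularization $\tau'$ of~$\tau$. As $\alpha$ is injective and has image~$\tau$, the $S$-tree $(T,\alpha)$ is essential. By Lemma~\ref{sink} the sets $\alpha(F_t)$ are the splitting sets of~$\tau'$. These are the splitting sets of~$\tau$, and by Lemma~\ref{core} those of~$S$. In particular, they lie in~$\F$.

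(ii) The image $\tau$ of $\alpha$ has no trivial elements and, being a union of stars, no degenerate ones. So it has a regularization~$\tau'$. For distinct neighbours $u,v$ of a node~$t$, consider $x=\alpha(u,t)$ and $y=\alpha(v,t)$. We have $x\ne y$ by irredundance, $x\ne y^*$ by tightness, and $x\le y^*$ because $\alpha(F_t)$ is a star. Hence $x<y^*$ in~$\tau'$, which is~\eqref{local}. By Lemma~\ref{embed}, the map $\alpha\colon\tau(T)\to\tau'$ is an isomorphism. So $\tau'$ and $\tau$ are nested, $T$ is finite, and by Lemma~\ref{sink} the splitting sets of $\tau'$ are the sets $\alpha(F_t)\in\F$.
\end{proof}

\section{Bipartitions and order trees from tree sets}\label{sec:other}

In this section tree sets may be infinite. The \emph{bipartitions} $(A,B)$ of a set into two non-empty parts form a regular separation system, with $(A,B)^*=(B,A)$ and ordered by inclusion of their first parts. Lemma~\ref{embed} gives \cite[Theorem~5.2]{TreeSets} without the extension lemma, and thus without Zorn's lemma. The orientations we use are those of~\cite{Dicks,Dun13}. Write $\cO_x:=\{O\in\cO(\tau): x\in O\}$.

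\begin{THM}
For every regular tree set $\tau$, the map $x\mapsto(\cO_{x^*},\cO_x)$ is an isomorphism onto a tree set of bipartitions of~$\cO(\tau)$.
\end{THM}

\begin{proof}
The set $t_x:=\{y: y\le x\text{ or }y<x^*\}$ is closed downwards and contains $x$ but not~$x^*$. By~\eqref{nested} it meets every other separation $\{y,y^*\}$. It cannot contain both $y$ and~$y^*$, since then $a<y<b$ for some $a,b\in\{x,x^*\}$, which is impossible as $\tau$ is regular. Thus $t_x\in\cO_x$ for every~$x$, and our pairs are bipartitions.

If $x<y$ then $y^*<x^*$, so $\cO_{x^*}\subseteq\cO_{y^*}$. The inclusion is proper, since $t_x$ contains $y^*$ but not~$x^*$. Now apply Lemma~\ref{embed}.
\end{proof}

An \emph{order tree} is a poset $X$ in which the elements below any given element form a chain. Let $\tau(X)$ consist of $X$ and a disjoint set $X^*$ of inverses, with the following strict relations for $x,y\in X$:
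\begin{equation}\label{order}
x<y\text{ and }y^*<x^*\ \text{ if $x<y$ in $X$};\qquad
x^*<y\ \text{ if $x,y$ are incomparable.}
\end{equation}
For completeness we include \cite[Theorem~4.4]{TreeSets}. The proof of~(i) is Diestel's, condensed.

\begin{THM}
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item If $O$ is a consistent orientation of a regular tree set~$\tau$, then $X=\tau\smallsetminus O$ is an order tree, and the identity on $X$ extends to an isomorphism $\tau\to\tau(X)$ that maps $O$ to~$X^*$.
\item If $X$ is an order tree, then $\tau(X)$ is a regular tree set, $X^*$ is a consistent orientation of it, and deleting $X^*$ leaves the poset~$X$.
\end{enumerate}
\end{THM}

\begin{proof}
(i) Let $x,y\in X$ be distinct. The consistency of $O$ excludes $x<y^*$. If $x$ and $y$ are incomparable, then $x^*<y$ by~\eqref{nested}; if they are comparable, regularity forbids this. So the relations of $\tau$ are those in~\eqref{order}. Incomparable $x,y\in X$ have no common upper bound~$z$, as otherwise $z^*<x^*<y<z$. Hence $X$ is an order tree.

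(ii) Represent $x^*$ by the set $\{y\in X:y\ge x\}$, and $x$ by its complement in $X\cup\{\infty\}$, where $\infty$ is a new point. The sets representing $x^*$ and $y^*$ are disjoint exactly when $x$ and $y$ are incomparable. So \eqref{order} lists precisely the proper inclusions between our sets, and thus defines a partial order. The remaining claims can be read off~\eqref{order}.
\end{proof}

\end{document}
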